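\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\title{The areas of totally geodesic surfaces in arithmetic hyperbolic $3$-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\TGA}{TGA}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\coarea}{coarea}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\HH{\mathbf{H}}
\def\OO{\mathcal{O}}
\def\Ss{\mathcal{S}}
\def\Xx{\mathcal{X}}
\def\Vv{\mathcal{V}}
\def\Pp{\mathcal{P}}
\def\pp{\mathfrak{p}}
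\def\qq{\mathfrak{q}}
\def\nn{\mathfrak{n}}
\def\mm{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ff{\mathfrak{f}}
\def\oo{\mathfrak{o}}
\def\DD{\mathfrak{D}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\begin{document}

\begin{abstract}
We study what can be recovered about an arithmetic hyperbolic $3$-orbifold from the areas of its primitive totally geodesic surfaces, assuming that it has such surfaces. We express these areas through a multiplicative function and use sieve methods and mean value theorems to answer three questions in the affirmative: {\em Does the set of areas determine the invariant trace field?} {\em Does it distinguish the non-compact commensurability classes from one another?} {\em In a congruence orbifold, is the number of surfaces of area at most $X$ asymptotic to a multiple of $X$?} We also show that only finitely many commensurability classes can share a set of areas, and that the areas counted with multiplicity determine the class whenever the trace field is imaginary quadratic.
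\end{abstract}

\maketitle

\section{Introduction}

The lengths of the closed geodesics of an arithmetic hyperbolic $3$-manifold determine its commensurability class \cite{CHLR}. McReynolds and Reid \cite{McReid} proved that the isometry types of its totally geodesic surfaces do so as well, provided there is at least one such surface, and Linowitz, Meyer and Pollack \cite{LMP} studied how these two collections interact. An isometry type is a whole point of moduli space. The direct analogue of the length of a geodesic is the area of a surface, which by Gauss--Bonnet records only the Euler characteristic. This paper is about the information that remains in these numbers.

All $3$-orbifolds $M=\HH^3/\Gamma$ will be orientable and of finite volume. A \textit{surface} of $M$ is a $\Gamma$-orbit of geodesic planes $P\subset\HH^3$ for which $P/\mathrm{Stab}_\Gamma(P)$ has finite area, and its \textit{area} is the area of this quotient. Thus our surfaces are primitive: a finite cover of a surface is not counted as a new one. We write $\Ss(M)$ for the set of surfaces. The \textit{area set} $\TGA(M)$ is the set of their areas, and the \textit{area spectrum} is the same set taken with multiplicities.

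\textit{How many commensurability classes can have the same areas?}
The area set was introduced by Linowitz, McReynolds and Miller \cite{LMM}, who do not insist on primitivity. They showed that any finite collection of areas occurring in one arithmetic orbifold occurs in infinitely many commensurability classes. Their examples are obtained by keeping the Fuchsian groups fixed and varying the trace field. They did not expect the area set to determine the commensurability class in general, an expectation repeated in \cite{CMN}. To our knowledge it was not known whether the full area set determines the trace field, whether it leaves only finitely many classes, or even whether it tells the Bianchi orbifolds apart. Our first theorem settles these questions.

\begin{mainthm}\label{thm:field}
Let $M_1$ be an arithmetic hyperbolic $3$-orbifold with $\Ss(M_1)\neq\emptyset$, and let $M_2$ be a hyperbolic $3$-orbifold with $\TGA(M_2)=\TGA(M_1)$. Then $M_2$ is arithmetic and has the same invariant trace field as $M_1$. Moreover,
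\begin{enumerate}
\item given $M_1$, the orbifolds $M_2$ fall into finitely many commensurability classes, and
\item if $M_1$ and $M_2$ are both non-compact, then they are commensurable.
\end{enumerate}
\end{mainthm}

The conclusion has the same form as the results of Prasad and Rapinchuk \cite{PR} on length-commensurable locally symmetric spaces. The orbifolds are not assumed to be congruence.

By Theorem \ref{thm:field}, the remaining ambiguity lies in the quaternion algebra, and this leads to a second question: \textit{Do the multiplicities of the areas detect ramification?}

\begin{mainthm}\label{thm:algebra}
Let $M_1$ and $M_2$ be as in Theorem \ref{thm:field}, with common invariant trace field $k$, and suppose that they have the same area spectrum. Then for every rational prime $q$, their invariant quaternion algebras ramify at the same number of primes above $q$. In particular, $M_1$ and $M_2$ are commensurable if $k$ is imaginary quadratic, or if the algebra of $M_1$ is unramified at all finite primes.
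\end{mainthm}

So over imaginary quadratic fields, the isometry types in the theorem of McReynolds and Reid may be replaced by areas counted with multiplicity.

\textit{How many surfaces have area at most $X$?}
Call this number $N_M(X)$. Jung \cite{Jung}, who traces the statement for Bianchi groups to Sarnak, proved that $N_M(X)\sim cX$ for the Bianchi orbifold of $\Q(\sqrt{-d})$ when $d\equiv3\pmod 4$ and the class group has no element of order $4$. For a general arithmetic $M$ with $\Ss(M)\ne\emptyset$, the best lower bound we know of is $N_M(X)\gg X/(\log X)^{1/2}$, which follows from a count of incommensurable surfaces in \cite{LMPT}.

\begin{mainthm}\label{thm:count}
Let $M$ be an arithmetic hyperbolic $3$-orbifold with $\Ss(M)\neq\emptyset$. Then $N_M(X)\asymp X$ as $X\to\infty$. If $M$ is congruence, then there is a constant $c_M>0$ such that $N_M(X)\sim c_MX$. In particular, this asymptotic formula holds for every Bianchi orbifold.
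\end{mainthm}

All three theorems remain true if a one-sided surface is assigned the area of its orientable double cover, as happens when one works with maximal Fuchsian subgroups.

Our strategy is taken from \cite{LMP}. There, questions about totally geodesic surfaces are converted, by way of the ramification of quaternion algebras, into questions about the splitting of primes, and these are answered with sieves and mean values of multiplicative functions. We apply this conversion to areas. Up to finitely many constant factors, the areas turn out to be the values of a twisted totient function $\Phi$ (Theorem \ref{thm:param}). A sieve then shows that the shifted primes among these values reveal which primes are inert in the trace field. The comparison of the ranges of two totient-like functions is in the spirit of Ford and Pollack \cite{FP}, although we need much less than they prove.

Three things are not proved here. We do not decide whether the multiplicities can be dropped from Theorem \ref{thm:algebra}. When $[k:\Q]>2$, that theorem counts the ramified primes above $q$ but does not identify them. For non-congruence orbifolds, Theorem \ref{thm:count} gives only the order of magnitude.

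\section{Notation}

For a number field $F$ we write $\OO_F$ for the ring of integers, $\abs{\nn}$ for the norm of an ideal $\nn$, and $v_\pp$ for the valuation at a prime $\pp$. A subscript $\pp$ on a vector space, algebra or lattice over $F$ denotes its completion, and $\oo_\pp$ is the valuation ring of $F_\pp$. In a quaternion algebra, $x\mapsto x^*$ is the standard involution and $\nr(x)=xx^*$ is the reduced norm. A superscript $1$ denotes the elements of reduced norm $1$.

The symbols $O$, $\ll$, $\asymp$ and $\sim$ have their usual meanings. Implied constants may depend on the orbifolds and fields under discussion. A map is \textit{boundedly-to-one} if its fibers have bounded cardinality.

\section{Constructing arithmetic $3$-orbifolds with totally geodesic surfaces}\label{sec:arith}

We recall what we need from \cite{MR}. Let $M=\HH^3/\Gamma$ be arithmetic, with invariant trace field $k\subset\C$ and invariant quaternion algebra $B$. The inclusion of $k$ in $\C$ gives its only complex place, and $B$ ramifies at all real places.

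Suppose that $\Ss(M)\ne\emptyset$. By \cite[\S9.5]{MR}, the field $F=k\cap\R$ is totally real with $[k:F]=2$. Each surface of $M$ is arithmetic, and if $A'$ is its quaternion algebra, then $B\cong A'\otimes_Fk$. It follows that the finite primes ramified in $B$ are the divisors of $\DD\OO_k$, where $\DD$ is a squarefree ideal of $\OO_F$ whose prime factors all split in $k$. The pair $(k,\DD)$ determines the commensurability class of $M$ \cite[Theorem 8.4.1]{MR}, and $M$ is non-compact exactly when $F=\Q$ and $\DD=(1)$.

Let $v_0$ be the real place given by $F\subset\R$. Let $A$ be the quaternion algebra over $F$ which ramifies at the primes dividing $\DD$, at the real places other than $v_0$, and also at $v_0$ if parity requires it. Comparing ramification, we may identify $B$ with $A\otimes_Fk$. Let $\OO$ be the tensor product over $\OO_F$ of $\OO_k$ with a maximal order of $A$. After a conjugation, $\Gamma$ is commensurable with the image $\Gamma^1_\OO$ of $\OO^1$ in $\PSL_2(\C)$, and it is then contained in the image of $B^\times$ \cite[Theorem 8.4.4]{MR}. We call $M$ \textit{congruence} if $\Gamma$ contains the image of
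\[ \OO^1(\mm)=\{g\in\OO^1: g\equiv1 \bmod \mm\OO\} \]
for some nonzero ideal $\mm$ of $\OO_F$.

Put $\chi(\pp)=1$, $-1$ or $0$ according as the prime $\pp$ of $F$ is split, inert or ramified in $k$. Define a multiplicative function on the nonzero ideals of $\OO_F$ by
\[ \Phi(\pp^n)=\abs{\pp}^{n-1}\bigl(\abs{\pp}+\chi(\pp)\bigr)\qquad(n\ge1). \]
Its values are positive integers.

We will use two standard facts about a quaternion algebra over a number field (see \cite{Voight}). The reduced norms of its units are exactly the nonzero elements that are positive at the ramified real places. If it is split at some archimedean place, then its norm one group is dense in the corresponding group of finite ad\`eles; this is strong approximation.

Finally, we record the classical area formula in a convenient form. Let $R$ be an order in a quaternion algebra over $F_\pp$, with reduced discriminant $\pp^n$. Let $u(R)$ be the proportion of units in the finite ring $R/\pp R$, and set
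\begin{equation}\label{eq:lambda}
\lambda(R)=\abs{\pp}^n\,\frac{(1-\abs{\pp}^{-1})(1-\abs{\pp}^{-2})}{u(R)\,[\oo_\pp^\times:\nr(R^\times)]}.
\end{equation}
Since $\nr(R^\times)$ contains $\oo_\pp^{\times2}$, the denominator takes only finitely many values for each $\pp$.

\begin{lem}\label{lem:area}
There is a constant $a_F>0$ with the following property. If $R$ is an order in a quaternion algebra over $F$ which is split at $v_0$ and ramified at the other real places, then $\coarea(R^1)=a_F\prod_\pp\lambda(R_\pp)$.
\end{lem}

\begin{proof}
Choose a maximal order $R'\supset R$. Put $\delta_\pp=\abs{\pp}-1$ if $\pp$ ramifies in the algebra, and $\delta_\pp=1$ otherwise. Then $\coarea(R'^1)=a_F\prod\delta_\pp$ with $a_F$ depending only on $F$ \cite[\S11.1]{MR}, and $[R'^1:R^1]=\prod[R_\pp'^1:R_\pp^1]$ by strong approximation. The reduced norm maps $R_\pp'^\times$ onto $\oo_\pp^\times$, so
\[ [R_\pp'^1:R_\pp^1]\,[\oo_\pp^\times:\nr(R_\pp^\times)]=[R_\pp'^\times:R_\pp^\times]=[R'_\pp:R_\pp]\,u(R'_\pp)/u(R_\pp). \]
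In the split case $[R'_\pp:R_\pp]=\abs{\pp}^n$ and $u(R'_\pp)=(1-\abs{\pp}^{-1})(1-\abs{\pp}^{-2})$. In the ramified case $[R'_\pp:R_\pp]=\abs{\pp}^{n-1}$ and $u(R'_\pp)=1-\abs{\pp}^{-2}$. In both cases $\delta_\pp[R_\pp'^1:R_\pp^1]=\lambda(R_\pp)$.
\end{proof}

\section{Geometry background}

We describe the surfaces of $M$ by vectors in a quadratic space. For Bianchi groups this point of view appears in \cite{JM}.

Let $b\mapsto\bar b$ be the automorphism of $B=A\otimes_Fk$ induced by the nontrivial element of $\Gal(k/F)$, and let
\[ W=\{x\in B:\bar x=-x^*\}. \]
If $k=F(\sqrt\alpha)$, then $W$ is the direct sum of $F\sqrt\alpha$ and the trace zero part of $A$. Hence $\nr$ is a nondegenerate quaternary quadratic form on $W$ over $F$, and it is positive definite at each real place other than $v_0$. The group $B^\times$ acts on $W$ by $g\cdot x=gx\bar g^*$, and
\begin{equation}\label{eq:multiplier}
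\nr(g\cdot x)=\Norm_{k/F}(\nr g)\,\nr(x).
\end{equation}

If $x\in W$ and $\nr(x)\ne0$, then $x\bar x=-\nr(x)$ is central, so $b\mapsto x\bar bx^{-1}$ is a semilinear automorphism of $B$ of order two. By Galois descent its fixed ring
\[ A_x=\{b\in B: bx=x\bar b\} \]
is a quaternion algebra over $F$ with $A_x\otimes_Fk=B$. The stabilizer of $x$ in $B^1$ is $A_x^1$. We put $R_x=\OO\cap A_x$. This is an order in $A_x$ which depends only on the line $Fx$. The same definitions make sense over each $F_\pp$.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $x^*=Jx^TJ^{-1}$ for $2\times2$ matrices. We choose the identification $B\otimes_{F,v_0}\R=\mathrm M_2(\C)$ as follows. If $A$ is split at $v_0$, we arrange that $b\mapsto \bar b$ is entrywise conjugation, and we send $x$ to $xJ$. Otherwise we arrange that it is entrywise conjugation followed by conjugation by $J$, and we send $x$ to $ix$. In either case $W\otimes\R$ becomes the space of Hermitian matrices with the usual action of $\SL_2(\C)$, and $\nr$ becomes $\pm\det$.

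Call $x$ \textit{spacelike} if its Hermitian matrix is indefinite. Spacelike lines in $W\otimes\R$ correspond equivariantly to planes in $\HH^3$, and we write $P_x$ for the plane of $x$. The vectors $\pm x$ correspond to the two sides of $P_x$. A vector $x\in W$ is spacelike exactly when $\nr(x)\in T$, where $T$ is the set of elements of $F^\times$ having a certain fixed sign at $v_0$ and positive at the other real places.

\begin{lem}\label{lem:planes}
The planes which give surfaces of $M$ are the $P_x$ with $x\in W$ spacelike. For such $x$, the algebra $A_x$ is split at $v_0$ and ramified at the other real places, and the stabilizer of $x$ in $\OO^1$ is $R_x^1$.
\end{lem}

\begin{proof}
We may assume that $\Gamma=\Gamma_\OO^1$. The stabilizer of a spacelike vector in $\SL_2(\C)$ is conjugate to $\SL_2(\R)$, so $A_x$ is split at $v_0$. It ramifies at the other real places because $B$ does. Hence $R_x^1$ acts on $P_x$ as a lattice.

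Conversely, suppose that a plane $P$ gives a surface. The subgroup of $\OO^1$ preserving $P$ and its two sides is Zariski dense in a conjugate of $\SL_2(\R)$. Its fixed space in $W\otimes\R$ is therefore the line corresponding to $P$. This fixed space is defined by linear equations over $F$, so it is spanned by a vector of $W$.
\end{proof}

\begin{lem}\label{lem:witt}
For $t\in T$, the group $B^1$ acts transitively on the vectors of norm $t$ in $W$. For $t\in F_\pp^\times$, the group $B_\pp^1$ acts transitively on the vectors of norm $t$ in $W_\pp$.
\end{lem}

\begin{proof}
Let $x$ and $x'$ have norm $t$. The map $g\mapsto x'\bar gx^{-1}$ is semilinear of order two, so its fixed space $L=\{g: gx=x'\bar g\}$ spans $B$ over $k$. Thus $L$ contains an invertible element $g_0$, and $g_0A_x\subset L$. Taking norms in $g_0x=x'\bar g_0$ shows that $\nr(g_0)\in F^\times$. This element is positive at the real places other than $v_0$, because $B$ is definite there. So there is $b\in A_x$ with $\nr(b)=\nr(g_0)^{-1}$. Then $g=g_0b$ lies in $B^1$, and $g\cdot x=x'\bar g\bar g^*=x'$. The local proof is the same, since the reduced norm of a quaternion algebra over $F_\pp$ is surjective.
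\end{proof}

\section{Counting totally geodesic surfaces by ideals}\label{sec:param}

Let $I(\DD)$ be the set of nonzero ideals of $\OO_F$ that are prime to $\DD$. The next theorem is the only geometric input to Theorems \ref{thm:field} and \ref{thm:algebra}, apart from two cited results on arithmeticity and finiteness.

\begin{thm}\label{thm:param}
Let $M$ be arithmetic with $\Ss(M)\ne\emptyset$. There are a finite set $C\subset\pi\Q_{>0}$ and boundedly-to-one maps
\[ \nu:\Ss(M)\to I(\DD),\qquad \sigma:I(\DD)\to\Ss(M) \]
such that $\area(S)\in C\cdot\Phi(\nu(S))$ and $\area(\sigma(\nn))\in C\cdot\Phi(\nn)$ for all $S$ and $\nn$.
\end{thm}

We begin with a local computation. Let $\Lambda=\OO\cap W$. For $t\in F_\pp^\times$, let $\Xx_\pp(t)$ be the set of vectors of norm $t$ in $\Lambda_\pp\setminus\pp\Lambda_\pp$.

\begin{lem}\label{lem:local}
Let $t\in F_\pp^\times$ and $n=v_\pp(t)$.
\begin{enumerate}
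\item If $\pp\nmid\DD$, then $\Xx_\pp(t)\ne\emptyset$ exactly when $n\ge0$. If $\pp\mid\DD$, then $\Xx_\pp(t)\neq\emptyset$ exactly when $n\in\{0,1\}$.
\item If $\pp\nmid\DD$ is unramified in $k$ and $n\geq0$, then $\OO_\pp^1$ is transitive on $\Xx_\pp(t)$, and $\lambda(R_x)=\Phi(\pp^n)$ for $x\in\Xx_\pp(t)$.
\item For each $\pp$, the number of $\OO_\pp^1$-orbits on $\Xx_\pp(t)$ is bounded independently of $t$. The ratio $\lambda(R_x)/\Phi(\pp^n)$ takes finitely many values as $t$ and $x\in\Xx_\pp(t)$ vary.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:witt} and the open mapping theorem for transitive actions, the orbits of $\OO^1_\pp$ on the compact set $\Xx_\pp(t)$ are open. So there are finitely many of them, and $\lambda(R_x)$ is constant on each. Since $\Xx_\pp(u^2t)=u\Xx_\pp(t)$ for $u\in\oo_\pp^\times$, and $\oo_\pp^\times/\oo_\pp^{\times2}$ is finite, this proves (3) in the range $n\le1$.

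Suppose that $\pp\mid\DD$. Then $B_\pp=A_\pp\times A_\pp$ and $W_\pp=\{(y,-y^*):y\in A_\pp\}$. Projection to the first factor identifies $\Lambda_\pp$, with its quadratic form, with the maximal order of the division algebra $A_\pp$. This gives (1), and hence (3).

Now suppose that $\pp\nmid\DD$, and put $\mathfrak O=\OO_k\otimes\oo_\pp$. We may take $\OO_\pp=\mathrm M_2(\mathfrak O)$, with $b\mapsto\bar b$ acting on the entries. The map $x\mapsto h=xJ$ identifies $\Lambda_\pp$ with the matrices
\[ h=\begin{pmatrix}a&z\\ \bar z&d\end{pmatrix},\qquad a,d\in\oo_\pp,\quad z\in\mathfrak O. \]
The norm becomes $\det h$ and the action becomes $h\mapsto gh\bar g^T$. The matrix $\diag(1,t)$ proves (1).

If $a$ or $d$ is a unit, then elementary matrices carry $h$ to the form $\diag(a,t/a)$ with $a$ a unit. Acting by $\diag(u,u^{-1})$ multiplies $a$ by $u\bar u$, so such matrices lie in at most $[\oo_\pp^\times:\Norm(\mathfrak O^\times)]\le2$ orbits. Solving $bx=x\bar b$ for $h=\diag(a,t/a)$ gives
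\begin{equation}\label{eq:order}
R_x=\left\{\begin{pmatrix}r&s\\-ta^{-2}\bar s&\bar r\end{pmatrix}: r,s\in\mathfrak O\right\}.
\end{equation}
The reduced discriminant of this order is $t$ times the discriminant of $\mathfrak O/\oo_\pp$. By \eqref{eq:lambda}, the ratio $\lambda(R_x)/\Phi(\pp^n)$ takes finitely many values on these orbits.

If neither $a$ nor $d$ is a unit, then $z\notin\pp\mathfrak O$. When $\pp$ ramifies in $k$, this gives $v_\pp(z\bar z)\le1<v_\pp(ad)$. Hence $n\le1$, and the proof of (3) is complete in that case. When $\pp$ is unramified, there is $w\in\mathfrak O$ for which $\Tr(w\bar z)$ is a unit. The matrix $\left(\begin{smallmatrix}1&w\\0&1\end{smallmatrix}\right)$ replaces $a$ by the unit $a+\Tr(w\bar z)+w\bar wd$, which returns us to the diagonal case. Every unit is now a norm from $\mathfrak O$, so there is a single orbit.

It remains to evaluate $\lambda$ on the order \eqref{eq:order} when $\pp$ is unramified. For $n=0$ the order is maximal in a split algebra and $\lambda=1$. For $n\ge1$ an element is a unit exactly when $r\in\mathfrak O^\times$. Thus $\nr(R_x^\times)=\oo_\pp^\times$ and $u(R_x)=(1-\abs{\pp}^{-1})(1-\chi(\pp)\abs{\pp}^{-1})$. Formula \eqref{eq:lambda} gives $\lambda(R_x)=\abs{\pp}^n(1+\chi(\pp)\abs{\pp}^{-1})=\Phi(\pp^n)$.
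\end{proof}

For a fractional ideal $\fa$ of $F$ and $t\in T$, put
\[ \Xx(\fa,t)=\{x\in W:\nr(x)=t,\ \Lambda\cap Fx=\fa x\}. \]
Define $\Xx_\pp(\fa,t)\subset W_\pp$ in the same way. If $a$ generates $\fa_\pp$, then $\Xx_\pp(\fa,t)=a^{-1}\Xx_\pp(a^2t)$.

Let $\Sigma$ be a finite set of primes of $F$ containing those which divide $\DD$ or ramify in $k$. Let $U=\prod_\pp U_\pp$, where $U_\pp$ is an open subgroup of $\OO_\pp^1$ and $U_\pp=\OO_\pp^1$ for $\pp\notin\Sigma$. Put $\Gamma_U=B^1\cap U$. The following local-global principle is of a classical kind (see \cite{Kneser,BR}); we include the short proof.

\begin{prop}\label{prop:localglobal}
For $t\in T$, the natural map $\Gamma_U\backslash\Xx(\fa,t)\to\prod_\pp U_\pp\backslash\Xx_\pp(\fa,t)$ is a bijection.
\end{prop}

\begin{proof}
Let $x_\pp\in\Xx_\pp(\fa,t)$ be given for all $\pp$. Since $t\in T$, it is represented by $W$ at every place, so Hasse--Minkowski provides $y\in W$ of norm $t$. By Lemma \ref{lem:witt} there are $g_\pp\in B_\pp^1$ with $g_\pp\cdot y=x_\pp$. For almost all $\pp$ we have $y\in\Xx_\pp(\fa,t)$, and we may take $g_\pp\in\OO_\pp^1$ by Lemma \ref{lem:local}(2). Strong approximation for $B^1$ gives $(g_\pp)=ug$ with $u\in U$ and $g\in B^1$. Then $g\cdot y\in U_\pp\cdot x_\pp$ for all $\pp$, which proves surjectivity.

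Suppose next that $x,x'\in\Xx(\fa,t)$ and $x'=u\cdot x$ with $u\in U$. Choose $g\in B^1$ with $x'=g\cdot x$. Then $g^{-1}u$ is a finite ad\`elic point of $A_x^1$. By Lemma \ref{lem:planes}, strong approximation holds for $A_x^1$, so $g^{-1}u=bu'$ with $b\in A_x^1$ and $u'\in U$. The element $gb$ lies in $\Gamma_U$ and carries $x$ to $x'$.
\end{proof}

Fix a set $\mathcal A$ of representatives for the ideal classes of $F$, with $\OO_F\in\mathcal A$, and a set $T_0$ of representatives for $T/\OO_F^{\times2}$. Every spacelike line in $W$ then contains exactly one pair $\pm x$ from the disjoint union
\[ \Xx=\coprod_{\fa\in\mathcal A,\ t\in T_0}\Xx(\fa,t). \]
Hence the surfaces of $\HH^3/\Gamma_U$ are the elements of $\Gamma_U\backslash\Xx$ taken up to sign. For $x\in\Xx(\fa,t)$ put $\nn(x)=t\fa^2$. This is an integral ideal, and $v_\pp(\nn(x))$ is the valuation of the norm of a generator of $\Lambda_\pp\cap F_\pp x$. Each ideal arises from at most $2^{[F:\Q]}\#\mathcal A$ pairs $(\fa,t)$. Proposition \ref{prop:localglobal} and Lemma \ref{lem:local} therefore show that
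\begin{equation}\label{eq:bounded}
x\mapsto\nn(x)\ \text{ is boundedly-to-one on }\ \Gamma_U\backslash\Xx.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:param}]
A cover $M'\to M$ of degree $m$ induces a surjection $\Ss(M')\to\Ss(M)$ which is at most $m$-to-one. The area of a surface of $M'$ is that of its image times an integer between $1$ and $m$. By composing with this surjection or with a section of it, we see that the theorem holds for $M'$ if and only if it holds for $M$. So we may assume that $\Gamma=\Gamma_\OO^1$, and we take $U_\pp=\OO_\pp^1$ for all $\pp$.

The surface $S$ defined by $x\in\Xx$ has area $\coarea(R_x^1)$, or half of this if $-x\in\OO^1\cdot x$. By Lemmas \ref{lem:area} and \ref{lem:local}, the ratio $\area(S)/\Phi(\nn(x))$ takes finitely many values. Let $\nu(S)$ be the part of $\nn(x)$ prime to $\DD$. The complementary factor divides $\DD$, by Lemma \ref{lem:local}(1). Thus $\area(S)/\Phi(\nu(S))$ takes finitely many values, and $\nu$ is boundedly-to-one by \eqref{eq:bounded}.

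To define $\sigma$, choose a finite set $\mathcal B\subset I(\DD)$ meeting every narrow ideal class. Given $\nn\in I(\DD)$, there are $\fb\in\mathcal B$ and $t\in T_0$ with $\nn\fb=t\OO_F$. All the sets $\Xx_\pp(\OO_F,t)$ are nonempty, so $\Xx(\OO_F,t)$ is nonempty. Let $\sigma(\nn)$ be the surface defined by any of its elements. Then $\nu(\sigma(\nn))=\nn\fb$. Hence $\sigma$ is at most $\#\mathcal B$-to-one. Its areas have the required form because $\Phi(\nn\fb)/\Phi(\nn)$ takes finitely many values. Finally, all areas lie in $\pi\Q$ by Gauss--Bonnet, so we may take $C\subset\pi\Q_{>0}$.
\end{proof}

\section{Proof of Theorem \ref{thm:field}}

Let $k/F$ be as in Section \ref{sec:arith}. Let $\Vv(k)$ be the set of values of $\Phi$, and let
\[ \Pp(k)=\{p\text{ prime}:\text{some prime of $F$ of norm $p$ is inert in $k$}\}. \]
If $p\in\Pp(k)$, then $p-1\in\Vv(k)$. We will prove a converse which holds for almost all $p$ and allows a constant factor. The first step adapts Pillai's argument \cite{Pillai} that totients are sparse.

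\begin{lem}\label{lem:pillai}
For $X\ge3$ we have $\sum_{v\in\Vv(k),\,v\le X}1/v\ll(\log X)^{3/4}$.
\end{lem}

\begin{proof}
Choose an integer $j\geq0$ with $2^j\le(\log X)^{1/4}<2^{j+1}$. The values divisible by $2^j$ contribute $\ll2^{-j}\log X$, which is acceptable.

Let $\omega(\nn)$ be the number of primes dividing $\nn$ which have odd norm and are unramified in $k$. Each of them contributes an even factor to $\Phi(\nn)$. So if $2^j\nmid\Phi(\nn)$, then $\omega(\nn)<j$. If also $\Phi(\nn)\le X$, then the prime factors of $\nn$ have norm at most $X+1$. Summing over all ideals composed of such primes, the remaining values contribute at most
\[ 2^j\sum_\nn\frac{2^{-\omega(\nn)}}{\Phi(\nn)}\ll2^j\prod_{\abs{\pp}\le X+1}\left(1+\frac1{2\abs{\pp}}+O\Bigl(\frac1{\abs{\pp}^2}\Bigr)\right)\ll2^j(\log X)^{1/2}, \]
by Mertens' theorem for $F$.
\end{proof}

We need two standard estimates, both with absolute implied constants. For $X\ge Y\ge2$, the number of positive integers up to $X$ with no prime factor exceeding $Y$ is
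\begin{equation}\label{eq:smooth}
\ll X\exp\left(-\frac{\log X}{2\log Y}\right)
\end{equation}
\cite[Theorem III.5.1]{Tenenbaum}. Next, let $a_1,a_2,b_1,b_2$ be integers with $E=\abs{a_1a_2(a_1b_2-a_2b_1)}\ne0$, and let $Q\ge2$. By Brun's sieve \cite[Theorem 2.3]{HR}, the number of integers $0\le n\le Q$ for which $a_1n+b_1$ and $a_2n+b_2$ are both prime is
\begin{equation}\label{eq:sieve}
\ll\left(\frac{E}{\varphi(E)}\right)^2\frac{Q}{(\log Q)^2}.
\end{equation}

\begin{prop}\label{prop:shifted}
Fix $c\in\Q_{>0}$. For large $X$, the number of primes $p\le X$ with $p\notin\Pp(k)$ and $c(p-1)\in\Vv(k)$ is
\[ \ll\frac{X(\log\log X)^6}{(\log X)^{5/4}}. \]
In particular, these primes have density zero among all primes.
\end{prop}

\begin{proof}
Put $Y=X^{1/(\log\log X)^2}$. For each such $p$ choose $\nn$ with $c(p-1)=\Phi(\nn)$. The integer $\Phi(\nn)$ is at most $cX$ and determines $p$.

If every prime factor of $\nn$ has norm at most $Y$, then $\Phi(\nn)$ has no prime factor exceeding $Y+1$. By \eqref{eq:smooth}, this accounts for $\ll X/(\log X)^2$ primes $p$.

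Otherwise choose $\qq\mid\nn$ with $\abs{\qq}>Y$. If $\qq^2\mid\nn$, then $\Phi(\qq^2)\mid\Phi(\nn)$, and in any case $\Phi(\qq)\mid\Phi(\nn)$. The number of $p$ for which $\qq^2\mid\nn$ or $\abs{\qq}$ is not prime is therefore
\[ \ll X\sum_{\abs{\qq}>Y}\abs{\qq}^{-2}+X\sum_{\substack{\abs{\qq}>Y\\ \abs{\qq}\text{ not prime}}}\abs{\qq}^{-1}\ll\frac{X}{Y^{1/2}}. \]

In the remaining case $\nn=\qq\mm$, where $\qq\nmid\mm$ and $q=\abs{\qq}$ is a prime exceeding $Y$. Since $X$ is large, $\eta=\chi(\qq)$ is $\pm1$, and $v=\Phi(\mm)$ is an element of $\Vv(k)$ not exceeding $X$. Write $c=a/b$ with $a$ and $b$ positive integers. The equation $c(p-1)=v(q+\eta)$ becomes
\begin{equation}\label{eq:linear}
ap-bvq=h,\qquad\text{where } h=a+bv\eta.
\end{equation}
If $h=0$, then $\eta=-1$ and $a=bv$, so $p=q$. But then $\qq$ is an inert prime of norm $p$, contrary to $p\notin\Pp(k)$. Hence $h\ne0$.

Fix $v$ and $\eta$, and put $Q=cX/v+1$ and $e=\gcd(a,bv)$. We have $Y<q\le Q$. The solutions of \eqref{eq:linear} in positive integers with $q\le Q$ have the form
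\[ p=p_0+(bv/e)n,\qquad q=q_0+(a/e)n,\qquad0\le n\le Q. \]
For these two linear forms $E=\abs{abvh}/e^3$. This is nonzero and $\ll X^2$, so $E/\varphi(E)\ll\log\log X$. By \eqref{eq:sieve}, the number of solutions in primes is
\[ \ll(\log\log X)^2\frac{X}{v(\log Y)^2}=\frac{X(\log\log X)^6}{v(\log X)^2}. \]
Summing over $\eta$ and $v$ with the help of Lemma \ref{lem:pillai} finishes the proof.
\end{proof}

The next result recovers $k$ from $\Pp(k)$. As in \cite{CHLR}, the point is that complex conjugation acts as a transposition on the embeddings of $k$.

\begin{prop}\label{prop:galois}
Let $k_1/F_1$ and $k_2/F_2$ be as in Section \ref{sec:arith}. If $\Pp(k_1)$ and $\Pp(k_2)$ differ by a set of primes of density zero, then $k_1=k_2$.
\end{prop}

\begin{proof}
Let $K\subset\C$ be a finite Galois extension of $\Q$ containing $k_1$ and $k_2$, and let $G$ be its Galois group. Each embedding $y:F_i\to K$ has two extensions to $k_i$. Say that $g\in G$ \textit{flips $k_i$ at $y$} if $gy=y$ and $g$ interchanges these two extensions. A prime $p$ unramified in $K$ lies in $\Pp(k_i)$ exactly when its Frobenius elements flip $k_i$ at some $y$. The Chebotarev density theorem therefore gives, for every $g\in G$,
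\begin{equation}\label{eq:flip}
g\text{ flips $k_1$ somewhere}\iff g\text{ flips $k_2$ somewhere}.
\end{equation}

Let $\rho\in G$ be complex conjugation, and let $\iota_i$ be the inclusion of $F_i$ in $K$. Since $F_i$ is totally real, $\rho$ fixes every embedding of $F_i$. Since $k_i$ has one complex place, $\rho$ flips $k_i$ at $\iota_i$ and nowhere else. Hence $g\rho g^{-1}$ also fixes every embedding of $F_i$, and it flips $k_i$ only at $g\iota_i$. The product $\rho g\rho g^{-1}$ thus flips $k_i$ somewhere if and only if $g\iota_i\ne\iota_i$. By \eqref{eq:flip} we get $\Gal(K/F_1)=\Gal(K/F_2)$, so $F_1=F_2$. Call this field $F$.

For each embedding $y$ of $F$ we now have a conjugate $\rho_y$ of $\rho$ which flips both $k_1$ and $k_2$ at $y$, and nowhere else. Given $g\in G$, let $g'$ be the product of $g$ with the $\rho_y$ for all $y$ at which $g$ flips $k_1$. Then $g'$ flips $k_1$ nowhere, so by \eqref{eq:flip} it flips $k_2$ nowhere. This means that $g$ flips $k_1$ and $k_2$ at the same embeddings. In particular, an element of $\Gal(K/F)$ acts trivially on $k_1$ if and only if it acts trivially on $k_2$. Hence $k_1=k_2$.
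\end{proof}

We can now deduce Theorem \ref{thm:field}.

By Theorem \ref{thm:param}, the set $\TGA(M_1)$ is unbounded, so $M_2$ has infinitely many surfaces. A finite volume hyperbolic $3$-orbifold with infinitely many surfaces is arithmetic \cite[Theorem 1.1]{BFMS} (see also \cite{MM}). Let $k_i$ be the invariant trace field of $M_i$, and let $C_i$ be the finite set which Theorem \ref{thm:param} provides for $M_i$.

Let $p\in\Pp(k_1)$, and let $\pp$ be an inert prime of norm $p$. It does not divide the ideal $\DD$ of $M_1$, so $\sigma(\pp)$ is a surface of $M_1$ with area in $C_1\cdot(p-1)$. This is also the area of a surface of $M_2$, so it lies in $C_2\cdot\Vv(k_2)$. Therefore $c(p-1)\in\Vv(k_2)$ for some $c$ in the finite set $C_1C_2^{-1}\subset\Q_{>0}$. Proposition \ref{prop:shifted} shows that $\Pp(k_1)\setminus\Pp(k_2)$ has density zero. The same holds with the indices exchanged, so $k_1=k_2$ by Proposition \ref{prop:galois}.

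For (1), fix $a\in\TGA(M_1)$. Each $M_2$ contains an arithmetic Fuchsian group of coarea at most $2a$. By Borel's finiteness theorem \cite{Borel} (see \cite[\S11.3]{MR}), there are finitely many such groups up to conjugacy. Hence there are finitely many possibilities for the quaternion algebra $A'$ of this group. The invariant quaternion algebra of $M_2$ is $A'\otimes_Fk_1$, which proves (1). For (2), both invariant quaternion algebras are $\mathrm M_2(k_1)$. \qed

\section{Proof of Theorem \ref{thm:algebra}}

The idea is to weight the areas so that each prime of $F$ above $q$ which does not divide $\DD$ contributes a simple pole, and then to compare rates of growth.

Fix a rational prime $q$. For $1/2\le z<1$, let $w_z:\Q_{>0}\to\R_{>0}$ be the homomorphism with $w_z(q)=z$ and $w_z(\ell)=\ell^{-2}$ for all primes $\ell\ne q$. For a prime $\pp$ of $F$ put
\[ Z_\pp(z)=\sum_{n\ge0}w_z(\Phi(\pp^n))=1+\frac{w_z(\abs{\pp}+\chi(\pp))}{1-w_z(\abs{\pp})}. \]
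For a fixed rational number $c>0$ we have $w_z(c)\asymp1$ uniformly in $z$. Hence, for each fixed $\pp$,
\begin{equation}\label{eq:pole}
Z_\pp(z)\asymp1\ \text{ if }\pp\nmid q,\qquad Z_\pp(z)\asymp(1-z)^{-1}\ \text{ if }\pp\mid q.
\end{equation}

\begin{lem}\label{lem:zeta}
For $1/2\le z<1$, the product $\prod_\pp Z_\pp(z)$ converges. If $M$ is arithmetic and $\Ss(M)\ne\emptyset$, then uniformly in $z$,
\[ Z_M(z):=\sum_{S\in\Ss(M)}w_z\bigl(\area(S)/\pi\bigr)\asymp\prod_{\pp\nmid\DD}Z_\pp(z). \]
\end{lem}

\begin{proof}
A positive integer equals $\abs{\pp}+\chi(\pp)$ for at most $3[F:\Q]$ primes $\pp$. Also $w_z(\abs{\pp})\le z$ for every $\pp$. Thus
\[ \sum_\pp(Z_\pp(z)-1)\le\frac{3[F:\Q]}{1-z}\sum_{m\ge1}w_z(m)\le\frac{3[F:\Q]\,\zeta(2)}{(1-z)^2}, \]
and the product converges. All terms are positive, and $w_z(c/\pi)\asymp1$ for $c$ in the finite set $C$ of Theorem \ref{thm:param}. The map $\nu$ therefore bounds $Z_M(z)$ above, and the map $\sigma$ bounds it below, by constant multiples of
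\[ \sum_{\nn\in I(\DD)}w_z(\Phi(\nn))=\prod_{\pp\nmid\DD}Z_\pp(z).\qedhere \]
\end{proof}

We can now deduce Theorem \ref{thm:algebra}.

By Theorem \ref{thm:field}, the two orbifolds have the same $k$, and so the same factors $Z_\pp$. Let $\DD_i$ be the ideal attached to $M_i$, and let $r_i$ be the number of its prime factors above $q$. Since the area spectra agree, $Z_{M_1}=Z_{M_2}$. Lemma \ref{lem:zeta} and \eqref{eq:pole} give
\[ 1=\frac{Z_{M_1}(z)}{Z_{M_2}(z)}\asymp\frac{\prod_{\pp\mid\DD_2}Z_\pp(z)}{\prod_{\pp\mid\DD_1}Z_\pp(z)}\asymp(1-z)^{r_1-r_2}. \]
Letting $z\to1$ shows that $r_1=r_2$. The algebra of $M_i$ ramifies at $2r_i$ primes above $q$, so the first assertion follows. If $F=\Q$ or $\DD_1=(1)$, then these equalities, taken over all $q$, force $\DD_1=\DD_2$. The orbifolds are then commensurable. \qed

\section{Proof of Theorem \ref{thm:count}}

We start with a mean value estimate. As in \cite{Jung}, it comes from the Wiener--Ikehara theorem.

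\begin{lem}\label{lem:ikehara}
Let $\ff$ be a nonzero ideal of $\OO_F$. In each narrow ray class modulo $\ff$, the number of integral ideals $\nn$ with $\Phi(\nn)\le X$ is asymptotic to $\kappa X$, for a constant $\kappa>0$.
\end{lem}

\begin{proof}
Let $\psi$ be a character of the ray class group. For $\operatorname{Re}s>1$, comparing Euler factors gives
\[ \sum_{(\nn,\ff)=1}\frac{\psi(\nn)}{\Phi(\nn)^s}=L(s,\psi)\prod_{\pp\nmid\ff}\Bigl(1+\psi(\pp)\bigl((\abs{\pp}+\chi(\pp))^{-s}-\abs{\pp}^{-s}\bigr)\Bigr), \]
where $L(s,\psi)$ is the Hecke $L$-function with the factors at $\ff$ omitted. The inner difference is $O(\abs{s}\abs{\pp}^{-1-\operatorname{Re}s})$ locally uniformly in $s$, so the product is holomorphic for $\operatorname{Re}s>0$. It is positive at $s=1$ when $\psi$ is trivial. By orthogonality, the series $\sum\Phi(\nn)^{-s}$ over a single class is holomorphic on $\operatorname{Re}s\ge1$, except for a simple pole with positive residue at $s=1$. Its coefficients are nonnegative, so the Wiener--Ikehara theorem applies.
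\end{proof}

Lemma \ref{lem:ikehara} with $\ff=\DD$, together with Theorem \ref{thm:param}, shows that $N_M(X)\asymp X$.

For the rest of the section, assume that $\Gamma$ contains the image of $\OO^1(\mm)$. Choose $g_1=1,\dots,g_r\in B^\times$ representing the left cosets of this image in $\Gamma$. Let $\Sigma$ consist of the primes which divide $\mm\DD$, which ramify in $k$, or at which some $g_i$ is not in $\OO_\pp^\times$. Put
\[ U_\pp=\bigcap_{i=1}^rg_i\,\OO_\pp^1(\mm)\,g_i^{-1}, \]
where $\OO_\pp^1(\mm)$ is the local principal congruence subgroup. Then $U_\pp=\OO_\pp^1$ for $\pp\notin\Sigma$. Every element of $\Gamma$ has a representative in $B^\times$ which normalizes each $U_\pp$ and lies in $\OO_\pp^\times$ for $\pp\notin\Sigma$. The image $\Gamma_0$ of $\Gamma_U$ is a normal subgroup of finite index in $\Gamma$.

A \textit{type} is a choice, for each $\pp\in\Sigma$, of a $U_\pp$-orbit of anisotropic lines in $W_\pp$. A vector $x\in\Xx$ has a type, given by the lines $F_\pp x$. Let $S_x$ be the surface of $M$ defined by $x$. Write $\nn(x)=\nn_\Sigma(x)\nn'(x)$, where $\nn_\Sigma(x)$ is supported on $\Sigma$ and $\nn'(x)$ is prime to $\Sigma$. The ideal $\nn_\Sigma(x)$ depends only on the type of $x$. By Lemma \ref{lem:local}(3), each value of it comes from finitely many types.

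\begin{lem}\label{lem:type}
For each type $\tau$ there are a real number $a(\tau)>0$ and a positive integer $m(\tau)$ with the following property. If $x\in\Xx$ has type $\tau$, then $\area(S_x)=a(\tau)\Phi(\nn'(x))$, and exactly $m(\tau)$ elements of $\Gamma_U\backslash\Xx$ define the surface $S_x$.
\end{lem}

\begin{proof}
Let $g$ be a representative of an element of $\Gamma$, chosen as above, and let $c\in F^\times$. We claim that the condition
\begin{equation}\label{eq:stab}
g\cdot x\in c\,(\Gamma_U\cdot x)
\end{equation}
depends on $x\in\Xx$ only through its type. By \eqref{eq:multiplier} the condition never holds unless $c^2=\Norm_{k/F}(\nr g)$, so assume this equation. Then $c$ is a unit outside $\Sigma$, and $y=c^{-1}g\cdot x$ has the same norm as $x$. By Proposition \ref{prop:localglobal}, condition \eqref{eq:stab} holds if and only if $y\in U_\pp\cdot x$ for every $\pp$. For $\pp\notin\Sigma$ this is automatic from Lemma \ref{lem:local}(2), since $y\mapsto c^{-1}g\cdot y$ preserves $\Lambda_\pp$. For $\pp\in\Sigma$, the local condition is unchanged when $x$ is multiplied by an element of $F_\pp^\times$. It is also unchanged when $x$ is moved by $U_\pp$, because $g$ normalizes $U_\pp$. This proves the claim.

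Let $s$ be the order of the stabilizer in $\Gamma/\Gamma_0$ of the $\Gamma_0$-orbit of $P_x$. Let $e=1$ if $-x\in\Gamma_U\cdot x$, and $e=2$ otherwise. By the claim, $s$ and $e$ depend only on the type. The surface $S_x$ is covered by $[\Gamma:\Gamma_0]/s$ surfaces of $\HH^3/\Gamma_0$. These are permuted transitively by $\Gamma$, so each is defined by $e$ elements of $\Gamma_U\backslash\Xx$. Thus $m(\tau)=e[\Gamma:\Gamma_0]/s$. Moreover
\[ \area(S_x)=\frac{e}{2s}\coarea(R_x^1\cap\Gamma_U). \]
By Lemma \ref{lem:area}, Lemma \ref{lem:local}(2) and strong approximation for $A_x^1$, this coarea is a constant independent of $x$ times
\[ \Phi(\nn'(x))\prod_{\pp\in\Sigma}\lambda(R_{x,\pp})\,[R_{x,\pp}^1:R_{x,\pp}^1\cap U_\pp]. \]
The product over $\Sigma$ depends only on the type.
\end{proof}

Condition \eqref{eq:stab} with $c$ negative at $v_0$ detects whether $S_x$ is one-sided. So Lemma \ref{lem:type} also holds for the other convention on areas mentioned in the introduction.

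\begin{lem}\label{lem:onetype}
For each type $\tau$, the number of $x\in\Gamma_U\backslash\Xx$ of type $\tau$ with $\Phi(\nn'(x))\le X$ is asymptotic to $\kappa(\tau)X$, for a constant $\kappa(\tau)>0$.
\end{lem}

\begin{proof}
It suffices to count the orbits in $\coprod_{t\in T_0}\Xx(\fa,t)$ for one $\fa\in\mathcal A$. For $\pp\in\Sigma$ choose $y_\pp$, spanning a line in the orbit specified by $\tau$, with $\Lambda_\pp\cap F_\pp y_\pp=\fa_\pp y_\pp$. The set $\Xx_\pp(\fa,t)$ contains vectors of the required local type if and only if
\begin{equation}\label{eq:class}
t\in\nr(y_\pp)\,\oo_\pp^{\times2}.
\end{equation}
In that case they form one or two $U_\pp$-orbits, according as $-y_\pp$ does or does not lie in $U_\pp\cdot y_\pp$. For $\pp\notin\Sigma$ there is one orbit if $t\fa^2$ is integral at $\pp$, and none otherwise. By Proposition \ref{prop:localglobal}, every $t\in T_0$ which satisfies \eqref{eq:class} for all $\pp\in\Sigma$, and for which $t\fa^2$ is integral, contributes the same positive number of orbits. No other $t$ contributes.

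Let $H$ be the group of totally positive elements of $F$ which lie in $\oo_\pp^{\times2}$ for all $\pp\in\Sigma$. By weak approximation there are elements of $T$ satisfying \eqref{eq:class} for all $\pp\in\Sigma$, and they form one coset of $H$. The group $H$ contains all totally positive elements congruent to $1$ modulo $\ff=\prod_{\pp\in\Sigma}\pp^{v_\pp(4)+1}$. Hence the ideals $\nn'$ which occur are exactly the integral ideals in a nonempty union of narrow ray classes modulo $\ff$. Each comes from $[H\cap\OO_F^\times:\OO_F^{\times2}]$ elements $t\in T_0$. Now apply Lemma \ref{lem:ikehara}.
\end{proof}

We can now finish the proof of Theorem \ref{thm:count}.

By Lemma \ref{lem:type},
\[ N_M(X)=\sum_\tau\frac1{m(\tau)}\,\#\{x\in\Gamma_U\backslash\Xx\text{ of type }\tau:\Phi(\nn'(x))\le X/a(\tau)\}. \]
By Lemma \ref{lem:onetype}, the term indexed by $\tau$ is asymptotic to $c(\tau)X$, where $c(\tau)=\kappa(\tau)/(m(\tau)a(\tau))$. It remains to bound the tail of the sum uniformly in $X$.

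The proof of Theorem \ref{thm:param} shows that $\area(S_x)\gg\Phi(\nn_\Sigma(x))\Phi(\nn'(x))$. By Lemma \ref{lem:ikehara}, the number of $\nn'$ prime to $\Sigma$ with $\Phi(\nn')\le Z$ is $\ll Z$. This holds for all $Z>0$, since $\Phi\ge1$. In view of \eqref{eq:bounded}, the types with $\abs{\nn_\Sigma}>Y$ contribute
\[ \ll X\sum_{\abs{\nn_\Sigma}>Y}\frac1{\Phi(\nn_\Sigma)}, \]
where $\nn_\Sigma$ runs over the ideals supported on $\Sigma$. As $\Sigma$ is finite, this is the tail of a convergent series. Only finitely many types have $\abs{\nn_\Sigma}\le Y$. Letting first $X$ and then $Y$ tend to infinity, we conclude that
\[ \lim_{X\to\infty}\frac{N_M(X)}{X}=\sum_\tau c(\tau), \]
and that this sum is finite and positive. \qed

\end{document}
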